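# Optimal exact leverage-score sampling from tensor trains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bharadwaj, Rakhshan, Malik and Rabusseau sample rows of a left-orthogonal tensor train by their exact leverage scores. For $j$ cores of mode size $I$ and rank $R$, they use $O(jIR^3)$ preprocessing time and $O(jR^2\log I)$ time per sample. We reduce the preprocessing to linear time, $O(jIR^2)$, and remove the dependence of the sampling time on $I$. We also reduce the amortized expected time per sample to $O(jR^{\omega-1+\varepsilon})\le O(jR^{5/4+\varepsilon})$, where $\omega$ is the matrix multiplication exponent. The samples remain exact and independent, and the space remains linear. The main tool is a sampler for the squared entries of $Uh$, for a fixed matrix $U$ with $R$ orthonormal columns, that takes expected time $O(R\log R)$ instead of quadratic time. We prove matching lower bounds: for fixed $\beta\in[0,1]$, producing $I\lceil R^\beta\rceil$ samples with their weights has algebraic complexity $jIR^{\omega(1,1,\beta)+o(1)}$.

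## 1. Introduction

### Setting

A chain consists of cores $\mathcal A_k\in\mathbb R^{R_{k-1}\times I_k\times R_k}$ for $k=1,\dots,j$, with $R_0=1$. Write $A_k[i]\in\mathbb R^{R_{k-1}\times R_k}$ for the $i$-th slice of core $k$, and $U_k$ for the matrix obtained by stacking these slices vertically. The chain is *left-orthogonal* if every $U_k$ has orthonormal columns.

The unfolding $A_{\le j}$ has one row for each multi-index $s=(s_1,\dots,s_j)$. For a left-orthogonal chain, this row and its leverage-score probability are
$$a(s)=A_1[s_1]\cdots A_j[s_j],\qquad p(s)=\|a(s)\|^2/R_j .$$
A *weighted sample* is a draw $s\sim p$ together with $a(s)$ and $p(s)$. A sketched least-squares problem is built from weighted samples.

The *uniform case* is $j\ge2$, $I_k=I$ and $R_k=R$ for all $k\ge1$. Orthogonality of $U_1$ then forces $I\ge R$, and the input has size $\Theta(jIR^2)$.

As in [1], we count exact real operations, and a uniform random number costs one operation. Logarithms in running times are base 2.

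Let $\mathsf M(R,b)$ be the cost of multiplying an $R\times R$ matrix by an $R\times b$ matrix. Let $\omega(\beta)=\omega(1,1,\beta)$ be the exponent of $\mathsf M(R,\lceil R^\beta\rceil)$, and let $\omega=\omega(1)$. These exponents are the same over $\mathbb R$ and $\mathbb C$. Recent work gives $\omega\le9/4$ [9] and $\omega(1/2)=2$ [10]. Our proofs do not depend on these values.

### Previous results

The best bounds I know of are those of Theorem 1.1 in [1]. That data structure uses linear space, is built in time $O(\sum_k I_kR_{k-1}R_k^2)$, and draws a sample in time $O(\sum_kR_k^2\log(I_kR_{k-1}/R_k))$. Earlier exact samplers for tensor networks [3, 4] compute each conditional distribution in full, so their cost per sample is at least linear in $I$.

The central step in [1] is to draw $i$ with probability proportional to $(Uh)_i^2$, for a fixed $U\in\mathbb R^{m\times R}$ and a query vector $h$. Both standard methods for this step are quadratic in $R$.

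* The tree of Gram matrices from [2], used in [1], takes $O(mR^2)$ time to build and $O(R^2\log(m/R))$ time per query.
* Tang's rejection sampler [5] (see also [6, 7]) takes linear time to build and $O(CR^2)$ expected time per query. Here $C=\sum_rh_r^2\|u_r\|^2/\|Uh\|^2$, where $u_1,\dots,u_R$ are the columns of $U$.

Substituting Tang's sampler into [1] gives linear preprocessing and $O(jR^2)$ expected time per sample. I have not seen this combination in print, but I regard it as part of the baseline to beat.

### New results

**Theorem 1 (sampler).** A left-orthogonal chain can be preprocessed deterministically in time and space $O(\sum_kI_kR_{k-1}R_k)$ so that the following hold. All samples are exact and independent.

**(a)** One weighted sample takes expected time $O\big(\sum_k(R_{k-1}R_k+R_k\log 2R_k)\big)$. If the cores are given as sorted lists of nonzeros, preprocessing is linear in the number of nonzeros. The term $R_{k-1}R_k$ can then be replaced by the largest number of nonzeros in a slice of core $k$.

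**(b)** In the uniform case, $J$ weighted samples take expected time
$$O\Big(jJR\log 2R+j\min(I,J)\,\mathsf M\big(R,\lceil J/I\rceil\big)\Big).$$

**(c)** Fix $\tau\in(\omega,3]$. In the uniform case, weighted samples can be supplied one at a time in linear space so that, for every $J$, the first $J$ take total expected time
$$O\!\left(J\cdot\frac{jR^2}{\min(R,\lceil J/I\rceil)^{3-\tau}}\right).$$
Alternatively, after $O(jIR^\tau)$ expected preprocessing time, every individual sample takes expected time $O(jR^{\tau-1})$, again in linear space.

With the current exponents, the uniform case reads as follows.

| | Construction | Time per sample |
|---|---|---|
| Theorem 1.1 of [1] | $jIR^3$ | $jR^2\log I$ |
| Theorem 1(a) | $jIR^2$ | $jR^2$ |
| Theorem 1(b), amortized over $J\ge I\sqrt R$ samples | $jIR^2$ | $jR^{3/2+\varepsilon}$ |
| Theorem 1(c), amortized over $J\ge IR$ samples | $jIR^2$ | $jR^{5/4+\varepsilon}$ |
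| Theorem 1(c), without amortization | $jIR^{9/4+\varepsilon}$ | $jR^{5/4+\varepsilon}$ |

The distribution is the same as in [1], so the least-squares guarantees there carry over unchanged.

**Theorem 2 (optimality).** In the uniform case, the following hold with absolute implied constants.

**(a)** Let $R\ge2$. Any algorithm that outputs $R$ independent draws from $p$, even without weights, reads $\Omega(jIR^2)$ entries of the cores in expectation on some input.

**(b)** Let $j\ge5$, $R\ge6$ and $\beta\in[0,1]$. Any randomized algebraic algorithm that outputs $J=I\lceil R^\beta\rceil$ independent draws from $p$, with their probabilities or their rows, takes $\Omega(jIR^{\omega(\beta)})$ expected steps on some input. This count includes preprocessing.

The algebraic model is defined in Section 5 and includes our algorithm and that of [1]. Theorems 1(b) and 2(b) together give the complexity $jIR^{\omega(\beta)+o(1)}$ stated in the abstract.

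Taking $\beta=1$ shows that any weighted sampler with construction time $o(jIR^\omega)$ needs amortized time $\Omega(jR^{\omega-1})$ per sample. The equality $\omega=9/4$ has been announced in [11]. Given that equality, the exponent $5/4$ in the fourth row of the table is optimal.

The upper bounds rest on a near-linear algorithm for the central step, which uses no fast matrix multiplication.

**Theorem 3 (sampling a linear combination).** Let $U\in\mathbb R^{m\times R}$ have nonzero columns. Let $\lambda\in[1,R]$ be the squared spectral norm of $U$ after its columns are normalized. After linear-time preprocessing, given $h$ with $Uh\neq0$, one can draw $i$ with probability exactly $(Uh)_i^2/\|Uh\|^2$ in expected time
$$O\big(CR\lambda\log(2R/\lambda)\big).$$
For orthogonal columns this is $O(R\log 2R)$. In that case, for every $t\ge1$, the time is $O(tR\log 2R)$ except with probability at most $4e^{-t/2}$.

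This bound is never worse than Tang's. For orthogonal columns it is within a logarithmic factor of the time needed to read $h$.

**Scope.** Our running times are expectations, whereas those in [1] are worst-case. The output distribution has no error. Theorem 2(b) does not cover samplers that return indices alone. For those, Theorem 2(a) and $\omega(1/2)=2$ show that our total time is optimal up to a factor $R^{o(1)}$ when $R\le J\le I\sqrt R$.

## 2. Proof of Theorem 3

We use Tang's proposal distribution. For orthogonal columns, her algorithm makes about $R$ trials and evaluates a sum of length $R$ in each. We split the acceptance test into stages along a binary tree of partial sums, so that most trials end after very little work. Testing in stages is the general idea of delayed acceptance [8]. The point here is identity (1) below, which shows that the stages cost nothing in acceptance probability beyond rounding $R$ up to a power of two.

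**Preprocessing.** For each column $u_r$, compute $\|u_r\|^2$ and an alias table for its squared entries. An alias table is built in linear time and returns a draw in constant time [12].

**Query.** Put $H=\sum_rh_r^2\|u_r\|^2$, and build an alias table for the terms of this sum in time $O(R)$.

Let $L=\lceil\log_2R\rceil$, and treat columns $R+1,\dots,2^L$ as zero. Arrange the column indices as the leaves of a complete binary tree. A node at level $\ell$ is then an interval $D$ of $2^\ell$ indices. Define
$$y_D=\sum_{r\in D}h_ru_r\in\mathbb R^m .$$
One coordinate $y_D(i)$ can be computed in time $O(2^\ell)$.

Repeat the following trial until it produces an output.

1. Draw $r$ with probability $h_r^2\|u_r\|^2/H$, and then $i$ with probability $U_{ir}^2/\|u_r\|^2$. Set $D=\{r\}$ and $x=h_rU_{ir}$.
2. While $D$ is not the root, let $D'$ be its sibling and compute $x'=y_{D'}(i)$. With probability
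$$\frac{(x+x')^2}{2(x^2+x'^2)},$$
replace $(D,x)$ by $(D\cup D',\,x+x')$. Otherwise abandon the trial.
3. Output $i$.

Throughout a trial, $x=y_D(i)\ne0$. So the ratio in step 2 is defined, and it lies in $[0,1]$.

**Correctness.** We claim that for every node $D$ at level $\ell$ and every $i$,
$$\Pr[\text{the trial draws } i \text{ and reaches } D]=\frac{y_D(i)^2}{2^\ell H}.\tag{1}$$
For $\ell=0$ this is step 1. Now let $D$ have children $D_1,D_2$, and put $x_1=y_{D_1}(i)$ and $x_2=y_{D_2}(i)$. If $x_1=x_2=0$, both sides of (1) vanish. Otherwise the probability of moving up to $D$ is the same from either child. By induction, the left side of (1) equals
$$\frac{x_1^2+x_2^2}{2^{\ell-1}H}\cdot\frac{(x_1+x_2)^2}{2(x_1^2+x_2^2)}=\frac{y_D(i)^2}{2^\ell H}.$$

At the root, $y_D=Uh$. Hence a trial succeeds with probability $\|Uh\|^2/(2^LH)=1/(2^LC)$, and a successful trial has exactly the required law.

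**Expected time.** By the definition of $\lambda$, we have $\|y_D\|^2\le\lambda\sum_{r\in D}h_r^2\|u_r\|^2$. Sum (1) over all $i$ and all nodes at level $\ell$. This shows that a trial reaches level $\ell$ with probability at most $\min(1,\lambda2^{-\ell})$. The test at that level costs $O(2^\ell)$, so one trial has expected cost
$$O\Big(\sum_{\ell=0}^L\min(2^\ell,\lambda)\Big)=O\big(\lambda\log(2R/\lambda)\big).$$
The expected number of trials is $2^LC<2RC$, and Wald's identity gives the stated bound. The initial $O(R)$ is absorbed because $\|Uh\|^2\le\lambda H$, that is, $C\lambda\ge1$.

**Tail bound.** For orthogonal columns, $C=\lambda=1$ and a trial reaches level $\ell$ with probability exactly $2^{-\ell}$. The number $N_\ell$ of trials that reach level $\ell$, up to and including the successful one, is therefore geometric with parameter $q_\ell=2^{\ell-L}$. The total time is
$$O\Big(\sum_{\ell=0}^L2^\ell N_\ell\Big)=O(WR\log 2R),\qquad W=\frac1{L+1}\sum_{\ell=0}^Lq_\ell N_\ell .$$
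Since $\Pr[N_\ell>n]\le e^{-q_\ell n}$ for integers $n\ge0$, the variable $q_\ell N_\ell$ is stochastically dominated by one plus a standard exponential. So $\mathbb E\,e^{q_\ell N_\ell/2}\le2\sqrt e<4$. Convexity gives $\mathbb E\,e^{W/2}<4$, and Markov's inequality gives $\Pr[W>t]\le4e^{-t/2}$. ∎

**Sparse input.** Suppose $U$ is a list of nonzeros sorted by row and then by column. Let the alias tables return pointers into this list. The nonzeros of row $i$ in the interval $D\cup D'$ form a contiguous run around the sampled entry. So step 2 still costs $O(2^\ell)$, and preprocessing is linear in the number of nonzeros.

## 3. Proof of Theorem 1

Preprocess each $U_k$ by Theorem 3. This takes linear time and space.

### Part (a)

We use the right-to-left loop of [1].

1. Draw $r$ uniformly from $[R_j]$ and set $h_j=e_r$.
2. For $k=j,\dots,1$, apply Theorem 3 to $(U_k,h_k)$. Let $s_k$ be the index of the slice containing the sampled row, and set $h_{k-1}=A_k[s_k]h_k$.
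3. Compute $a(s)$ by multiplying from left to right, and then compute $p(s)$.

Since $\|U_kh_k\|=\|h_k\|$, step 2 chooses slice $i$ with probability $\|A_k[i]h_k\|^2/\|h_k\|^2$. In particular, no $h_k$ is zero. The conditional probabilities telescope:
$$\Pr[s\mid r]=\prod_{k=1}^j\frac{\|h_{k-1}\|^2}{\|h_k\|^2}=(a(s)e_r)^2 .$$
Averaging over $r$ gives $p(s)$.

Each core requires one call to Theorem 3 and two products of a slice with a vector, which gives the stated time. For sparse input sorted by slice, row and column, the selected slice is a contiguous run around the sampled entry. Each product then costs $O(R_{k-1}+R_k)$ plus time linear in the length of that run.

### Part (b)

Run $J$ copies of this procedure with independent randomness, advancing all copies through one core at a time. Put $b=\lceil J/I\rceil$.

At core $k$, first make the $J$ calls to Theorem 3, in expected time $O(JR\log 2R)$. Then group the copies by the slice they selected. This takes $O(J)$ time, using a preallocated array of $I$ buckets and a list of the nonempty ones.

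Suppose $J_i$ copies selected slice $i$. Update their vectors in groups of at most $b$, with one matrix product per group. The number of groups is at most $J$, and also at most
$$\sum_i\lceil J_i/b\rceil\le J/b+I\le2I .$$
So the updates at core $k$ cost $O(\min(I,J)\,\mathsf M(R,b))$. Step 3 is batched in the same way, using transposes.

Batching changes none of the computed values. The samples therefore remain exact and independent.

### Part (c)

For $b\le R$, splitting into $b\times b$ blocks gives $\mathsf M(R,b)=O(R^2b^{\tau-2})$. A fixed recursive bilinear algorithm, evaluated depth-first, achieves this with workspace $O(R^2)$. Define
$$\psi(B)=BR^2\max(1,B/I)^{\tau-3}\qquad(1\le B\le IR).$$
Since $\tau>2$ and $\psi(B)\ge BR^{\tau-1}$, we have $BR\log 2R=O(\psi(B))$. By part (b), a batch of size $B\le IR$ therefore takes expected time $O(j\psi(B))$. It occupies space $O(B(R+j))=O(jIR^2)$.

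Answer requests from a buffer. Whenever the buffer is empty, refill it with a new batch, using sizes $1,2,4,\dots$, capped at $IR$.

If $J\le IR$, every batch started during the first $J$ requests has size at most $J$. The function $\psi(B)/B^{\tau-2}$ is nondecreasing, so the batch costs are bounded by a geometric series with sum $O(j\psi(J))$. If $J>IR$, there are also $O(J/(IR))$ batches of size $IR$, each of cost $O(jIR^\tau)$. The total is then $O(jJR^{\tau-1})$. This proves the first claim.

For the second claim, compute one batch of size $IR$ during preprocessing, and compute each later batch while the previous one is being consumed. A batch consists of $jIR$ calls to Theorem 3 and, in the worst case, $O(jIR^\tau)$ other operations.

Give each call weight $R^{\tau-1}$ and each other operation weight 1. On each request, advance the next batch by weight $\Theta(jR^{\tau-1})$, with a constant large enough that it finishes within $IR$ requests. A request then makes $O(j)$ calls. Each call has expected time $O(R\log 2R)$ conditionally on the past, so the request takes expected time $O(jR^{\tau-1})$. ∎

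## 4. Proof of Theorem 2(a)

Let $A_1[i]=e_i^\top$ for $i\le R$, and $A_1[i]=0$ otherwise. This core is fixed and may be read for free. For each $k\ge2$, independently choose a uniform permutation $\pi_k$ of $[R]$ and a uniform function $\sigma_k:[R]\to[I]$. Set
$$A_k[i]=\sum_{r:\ \sigma_k(r)=i}e_re_{\pi_k(r)}^\top .$$

This chain is left-orthogonal, and $p$ is uniform on $R$ multi-indices. The one starting with $s_1=r_1\in[R]$ is given by $s_k=\sigma_k(r_{k-1})$ and $r_k=\pi_k(r_{k-1})$. It passes through one entry equal to 1 in each core $k\ge2$. Different multi-indices pass through disjoint sets of such entries.

**The algorithm must find many ones.** Call the $I$ entries $\mathcal A_k(r,\cdot,r')$ a *fibre*. Modify the algorithm so that, before halting, it reads the remaining entry of every fibre in which it has read $I-1$ entries. This at most doubles the number of reads.

The family of inputs is finite. So, for almost every random seed, the algorithm outputs only multi-indices of positive probability on every input in the family. Fix such a seed.

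The algorithm must read every 1 through which an output $s$ passes. Otherwise the fibre of that 1 contains a second unread entry. Moving the 1 to that entry gives another input in the family, with the same execution and with $p(s)=0$.

The expected number of distinct values among $R$ draws is at least $(1-1/e)R$, and the number never exceeds $R$. So it is at least $R/4$ with probability at least $1/2$. In that event the algorithm reads at least $m=\lceil(j-1)R/4\rceil$ ones.

**Finding them is expensive.** Fix the seed, and assume that no entry is read twice. The times of the first $m$ reads that return 1 determine all answers up to that point. Hence they determine the $m$ positions read at those times.

Any $m_k\le R$ specified positions in core $k$ all contain 1 with probability at most
$$I^{-m_k}\frac{(R-m_k)!}{R!}\le\Big(\frac e{IR}\Big)^{m_k}.$$
Here we used $R!/(R-m_k)!\ge(R!)^{m_k/R}\ge(R/e)^{m_k}$. For $m_k>R$ the probability is zero.

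The cores are independent, so the probability of finding $m$ ones within $Q$ reads is at most
$$\binom Qm\Big(\frac e{IR}\Big)^m\le\Big(\frac{e^2Q}{mIR}\Big)^m .$$
For $Q=\lfloor mIR/100\rfloor$ this is less than $1/10$. Thus, with probability at least $2/5$, the algorithm makes more than $mIR/100=\Omega(jIR^2)$ reads. Averaging over the inputs finishes the proof. ∎

## 5. Proof of Theorem 2(b)

An *algebraic algorithm* is one that becomes a computation tree once its random seed is fixed. Each step does one of the following:

* applies $+,-,\times,\div$, or the square root of a positive number, to inputs, real constants or earlier values;
* branches on a computed value, with at most countably many outcomes;
* writes an output, where real outputs must be computed values.

Countable branching covers comparisons, rounding and indirect addressing. The execution is assumed to be measurable in the input and the seed.

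Probabilities can be computed from rows in time proportional to the size of the output, so we assume that the algorithm outputs probabilities. Let $T$ bound its expected number of steps on every input. Note that $T\ge J$.

A direct reduction from matrix multiplication would have to complete arbitrary matrices to orthogonal cores, and the usual ways of doing so already use matrix multiplication. We avoid this by differentiating along a family of orthogonal cores.

### 5.1 Algebraic tools

Write $\langle b,n,n\rangle$ for the trilinear form $\sum_{t=1}^bx_t^\top Yz_t$, where $x_t,z_t\in\mathbb C^n$ and $Y\in\mathbb C^{n\times n}$. Write $q\odot\langle b,n,n\rangle$ for the direct sum of $q$ copies, and $\underline{\mathrm R}$ for border rank over $\mathbb C$. We use two standard facts.

* **(F1)** Border rank is at most rank, and does not increase when variables are set to zero. The tensors of border rank at most $\rho$ are the common zeros of a set of polynomials [13].
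* **(F2)** The rectangular form of Schönhage's asymptotic sum inequality [14, 15] states that, for integers $q,b\ge1$ and $n\ge2$,
$$\underline{\mathrm R}\big(q\odot\langle b,n,n\rangle\big)\ge q\,n^{\omega(\log_nb)} .$$

The next lemma is a variant of the arguments of Strassen and of Baur and Strassen [16].

**Lemma 4.** Let $x,y,z$ be three groups of real variables. Suppose that $F(x,y,z)$ is computed on an open set by a straight-line program with $L$ operations, each a smooth function of at most two earlier values. Suppose that each input of the program is a smooth function of just one group. Then, at every point of the set, the tensor $D_xD_yD_zF$ has rank at most $12L$.

*Proof.* Evaluate all derivatives at the given point. For an operation $v=\phi(u^1,u^2)$, the chain rule gives
$$v_{xy}=\sum_a\phi_au^a_{xy}+\sum_{a,b}\phi_{ab}\,u^a_xu^b_y$$
and
$$v_{xyz}=\sum_a\phi_au^a_{xyz}+\sum_{a,b}\phi_{ab}\big(u^a_{xy}u^b_z+u^a_{xz}u^b_y+u^a_{yz}u^b_x\big)+\sum_{a,b,c}\phi_{abc}\,u^a_xu^b_yu^c_z .$$
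The products here are tensor products of forms in different groups.

Let $P_{xy}$ be the set of all products $u^a_xu^b_y$ that occur, over all operations. It has at most $4L$ elements. Define $P_{xz}$ and $P_{yz}$ in the same way.

Inputs have zero mixed derivatives. By induction on the first formula, every $v_{xy}$ lies in the span of $P_{xy}$, and likewise for the other two pairs of groups. By induction on the second formula, every $v_{xyz}$ is a sum, over the members of $P_{xy}\cup P_{xz}\cup P_{yz}$, of that member times a linear form in the remaining group. This is a sum of at most $12L$ tensors of rank at most one. ∎

### 5.2 A family of chains

Put
$$n=\lfloor R/3\rfloor,\qquad G=\lfloor(j-1)/4\rfloor,\qquad b=\lceil R^\beta\rceil .$$
Then $n\ge\max(2,R/5)$, $G\ge j/8$ and $J=Ib\le IR$.

Fix disjoint sets $V_0,V_1,V_2\subset[R]$, each of size $n$. For an $n\times n$ matrix $X$, let $K_{01}(X)$ be the skew-symmetric $R\times R$ matrix with block $X$ in position $(V_0,V_1)$, block $-X^\top$ in position $(V_1,V_0)$, and zeros elsewhere. Define $K_{12}$ and $K_{20}$ in the same way.

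The parameter $\theta$ consists of $n\times n$ matrices $X_{g,i},Y_{g,i},Z_{g,i}$ for $g\in[G]$ and $i\in[I]$. The entries of the $X$'s, the $Y$'s and the $Z$'s form the three groups of variables. Define
$$A_{4g-2}[i]=\frac{e^{K_{01}(X_{g,i})}}{\sqrt I},\qquad A_{4g-1}[i]=\frac{e^{K_{12}(Y_{g,i})}}{\sqrt I},\qquad A_{4g}[i]=\frac{e^{K_{20}(Z_{g,i})}}{\sqrt I}.$$

Call the remaining cores *separators*. They include cores $1,5,\dots,4G+1$. For $i\le R$, set $A_1[i]=e_i^\top$, and set $A_k[i]=e_ie_i^\top$ for every other separator. Separator slices with $i>R$ are zero.

Exponentials of skew-symmetric matrices are orthogonal, so the chain is left-orthogonal for every $\theta$. Each entry of each core is an analytic function of just one group of variables.

Call $s$ *diagonal* if all its separator indices equal a common value $r\in[R]$. Write $(c_g,i_g,d_g)=(s_{4g-2},s_{4g-1},s_{4g})$ for its other indices. For diagonal $s$,
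$$p_\theta(s)=\frac1{RI^{3G}}\prod_{g=1}^Gf_g^2,\qquad f_g=e_r^\top e^{K_{01}(X_{g,c_g})}e^{K_{12}(Y_{g,i_g})}e^{K_{20}(Z_{g,d_g})}e_r .$$
At $\theta=0$, every sample is diagonal and every $f_g$ equals 1. Moreover, $r$ and all the indices $c_g,i_g,d_g$ are then independent and uniform.

Suppose $r\in V_0$. Expand at $\theta=0$, discarding monomials that have degree at least two in some group. Block multiplication gives
$$e_r^\top\big(\mathrm{Id}+K_{01}(X)\big)\big(\mathrm{Id}+K_{12}(Y)\big)\big(\mathrm{Id}+K_{20}(Z)\big)e_r=1+(XYZ)_{rr},$$
where the rows of $X$ and the columns of $Z$ are indexed by $V_0$. Taking logarithms, we obtain the following identity of trilinear forms:
$$D_XD_YD_Z\Big(\tfrac12\ln p_\theta(s)\Big)\Big|_{\theta=0}=\sum_{g=1}^G\big(X_{g,c_g}Y_{g,i_g}Z_{g,d_g}\big)_{rr}.\tag{2}$$

### 5.3 Good lists of samples

Consider a list of $J$ diagonal samples $s^{(t)}$, with indices $r_t,c_{tg},i_{tg},d_{tg}$. Put $b'=\lceil b/100\rceil$ and $\gamma=1/40000$.

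* Sample $t$ is *isolated at $g$* if $r_t\in V_0$ and, for every $t'\ne t$, both $(r_{t'},c_{t'g})\ne(r_t,c_{tg})$ and $(r_{t'},d_{t'g})\ne(r_t,d_{tg})$.
* Let $N_{g,i}$ count the samples $t$ that are isolated at $g$ and have $i_{tg}=i$. The pair $(g,i)$ is *rich* if $N_{g,i}\ge b'$.
* A list is *good* if all its samples are diagonal and at least $\gamma GI$ pairs are rich.

**Lemma 5.** At $\theta=0$, a list of $J$ independent samples is good with probability at least $\gamma$.

*Proof.* Since $J\le IR$ and $IR\ge9$, a given sample is isolated at $g$ with probability at least
$$\frac nR\Big(1-\frac2{IR}\Big)^{IR}\ge\frac15\Big(\frac79\Big)^9>\frac1{50}.$$
Isolation is independent of $i_{tg}$, so $\mathbb E\,N_{g,i}\ge b/50$.

The variable $N_{g,i}$ is at most a binomial variable with mean $b$, so $\mathbb E\,N_{g,i}^2\le b^2+b\le2b^2$. The Paley–Zygmund inequality gives
$$\Pr[N_{g,i}\ge b/100]\ge\frac14\cdot\frac{(b/50)^2}{2b^2}=2\gamma .$$
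So the fraction of rich pairs has mean at least $2\gamma$. Since it lies in $[0,1]$, it is at least $\gamma$ with probability at least $\gamma$. ∎

For a good list, define
$$F(\theta)=\frac12\sum_{t:\ r_t\in V_0}\ln p_\theta(s^{(t)}),\qquad \mathcal T(\theta)=D_XD_YD_ZF(\theta).$$

**Lemma 6.** For every good list, $\underline{\mathrm R}(\mathcal T(0))=\Omega(jIR^{\omega(\beta)})$.

*Proof.* By (2),
$$\mathcal T(0)=\sum_{g=1}^G\ \sum_{t:\ r_t\in V_0}X_{g,c_{tg}}[r_t,:]\;Y_{g,i_{tg}}\;Z_{g,d_{tg}}[:,r_t].$$
For each rich pair $(g,i)$, choose $b'$ of the samples counted by $N_{g,i}$. Keep the rows $X_{g,c_{tg}}[r_t,:]$ for the chosen pairs $(g,t)$, and set all other $X$-variables to zero.

By isolation, only the chosen terms survive, and no two of them share an $X$-variable or a $Z$-variable. What remains is a direct sum with one copy of $\langle b',n,n\rangle$ for each rich pair. Put $\beta'=\log_nb'$. Facts (F1) and (F2) give
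$$\underline{\mathrm R}(\mathcal T(0))\ge\gamma GI\,n^{\omega(\beta')}.$$

Splitting a product into column blocks shows that $\omega(\beta)\le\omega(\beta')+\max(0,\beta-\beta')$. Also $b'\ge n^\beta/100$ and $\omega(\beta)\le3$. Therefore
$$n^{\omega(\beta')}\ge\frac{n^{\omega(\beta)}}{100}\ge\frac{R^{\omega(\beta)}}{12500}.$$
Since $G\ge j/8$, the lemma follows. ∎

### 5.4 Completing the proof

There are finitely many lists. By continuity and Lemma 5, there is an open ball $\Theta$ around $0$ on which every $f_g$ is positive and the output list is good with probability at least $\gamma/2$. By Markov's inequality, for each $\theta\in\Theta$ the algorithm outputs a good list, with correct probabilities, within $4T/\gamma$ steps with probability at least $\gamma/4$.

By Fubini's theorem, some fixed seed achieves this on a subset of $\Theta$ of positive measure. The computation tree for that seed has countably many finite paths. So there is a set $E\subset\Theta$ of positive measure on which the algorithm follows one path, of length at most $4T/\gamma$, and outputs one good list. Let $F$ and $\mathcal T$ belong to that list. Both are analytic on $\Theta$.

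Delete the branching steps from the path. Then append at most $2J+1$ operations that compute $F$ from the output probabilities. This gives a straight-line program of length $L=O(T)$.

The program defines an analytic function on an open subset of $\Theta$ containing $E$, and this function equals $F$ on $E$. Some connected component of that open set meets $E$ in positive measure. On this component the two analytic functions coincide. Lemma 4 therefore gives $\operatorname{rank}\mathcal T(\theta)\le12L$ on a nonempty open subset of $\Theta$.

Let $P$ be any polynomial that vanishes on all tensors of border rank at most $12L$. The function $P(\mathcal T(\theta))$ is analytic on the ball $\Theta$ and vanishes on a nonempty open subset. Hence it vanishes at $\theta=0$. By (F1),
$$\underline{\mathrm R}(\mathcal T(0))\le12L=O(T).$$
Lemma 6 now gives $T=\Omega(jIR^{\omega(\beta)})$. ∎
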